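\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

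\begin{document}
\title[Disk potentials of polygon spaces via Kapranov charts]{Disk potential functions for polygon spaces via Kapranov charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim--Lau--Zheng describing the Floer theoretical SYZ mirror of the space of equilateral polygons with an odd number of sides. For a suitable integrable complex structure, a monotone bending torus is close to a toric fiber in each of Kapranov's projective charts, and every holomorphic disk of Maslov index two is a perturbed basic disk in one of them. This gives the disk potential function for all triangulations at once. Three families of strips then identify the wall-crossing maps with the Pl\"ucker relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n \geq 2$ be even and put $N = n+3$. The closed $N$-gons in $\R^3$ with sides of length one, taken up to rotation, form the K\"ahler manifold
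$$
\cM = \Bigl\{ (v_1, \dots, v_N) \in (\bS^2)^N : \sum_{i=1}^N v_i = 0 \Bigr\} \big/ \mathrm{SO}(3)
$$
of complex dimension $n$. Up to scaling, these are all the equilateral and generic polygon spaces of positive dimension. By Kapovich--Millson \cite{KM} and Klyachko \cite{Kly}, the lengths of the diagonals in a triangulation $\cT$ of the $N$-gon form a completely integrable system on $\cM$, the \emph{bending system} of $\cT$. Its central fiber $L_\cT$, on which these diagonals have length one, is a Lagrangian torus.

The purpose of this paper is to give a direct proof of the theorem of Kim--Lau--Zheng \cite{KLZ} on the mirror built from these tori. Each $L_\cT$ contributes a chart $(\C^*)^n$, the space of its rank one local systems. The coordinates are the holonomies $z_e$ around the bending circles of the diagonals $e \in \cT$. The count of holomorphic disks of Maslov index two is a function $W_\cT$ on this chart, and the charts are glued by wall-crossing maps.

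To state the result, let $p_{i,j} = p_{j,i}$ ($1 \leq i < j \leq N$) be the Pl\"ucker coordinates of $\mathrm{Gr}(2,\C^N)$, with indices read modulo $N$. Set
$$
\check X \coloneqq \{ p_{1,2} = p_{2,3} = \dots = p_{N,1} \neq 0 \} \subset \mathrm{Gr}(2,\C^N), \qquad W \coloneqq \sum_{i=1}^N p_{i,i+2},
$$
where we normalize $p_{1,2} = 1$. Let $\cU_\cT \subset \check X$ be the locus where $p_e \neq 0$ for all $e \in \cT$. These $n$ coordinates identify $\cU_\cT$ with $(\C^*)^n$.

\begin{thmx}[\cite{KLZ}]\label{thmA}
The Landau--Ginzburg model $(\check X, W)$ is the Floer theoretical SYZ mirror of $\cM$ obtained from the bending systems. Precisely, the following hold under the identifications $z_e = p_e$.
\begin{enumerate}
\item For every triangulation $\cT$, the torus $L_\cT$ is monotone and $W_\cT = W|_{\cU_\cT}$.
\item If $\cT$ and $\cT'$ differ by a flip, the wall-crossing map from $L_\cT$ to $L_{\cT'}$ is the coordinate change from $\cU_\cT$ to $\cU_{\cT'}$.
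\item The tori $\cU_\cT$ cover $\check X$. They are the charts, one for each seed, of a cluster structure of type $A_n$ without frozen variables.
\end{enumerate}
\end{thmx}

The wall-crossing map in (2) is defined by the non-vanishing of Floer cohomology, as in \cite{Sei, PT}; see Theorem~\ref{thm_wall}. For the \emph{caterpillar} triangulation $\cT_0$, whose diagonals all start at the vertex $1$, one obtains an explicit formula.

\begin{thmx}[\cite{KLZ}]\label{thmB}
The caterpillar torus has the disk potential function
$$
W_{\cT_0} = p_{1,3} + \frac{2}{p_{1,3}} + p_{1,n+2} + \frac{2}{p_{1,n+2}} + \sum_{j=3}^{n+1} \left( \frac{p_{1,j+1}}{p_{1,j}} + \frac{p_{1,j}}{p_{1,j+1}} + \frac{1}{p_{1,j}p_{1,j+1}} \right).
$$
No Hamiltonian diffeomorphism displaces $L_{\cT_0}$, or any other $L_\cT$, from itself.
\end{thmx}

For Fano toric manifolds, Cho--Oh \cite{CO} showed that the potential counts one \emph{basic} disk for each toric divisor. Nohara--Ueda \cite{NU1, NU2} treated $\mathrm{Gr}(2,\C^N)$ by toric degeneration and recovered the cluster charts of the Marsh--Rietsch mirror \cite{MR}. Their potentials are sums over triangles, and similar sums were obtained for moduli of bundles by Belmans--Galkin--Mukhopadhyay \cite{BGM}. The space $\cM$ is a torus quotient of $\mathrm{Gr}(2,\C^N)$, and general results on potentials of quotients are due to Lau--Leung--Li \cite{LLL} and Kim \cite{Kim}. They require the potential upstairs, together with control of the moment level correspondence or of the unstable disk classes.

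The difficulty for $\cM$ is that disks of Maslov index two can run into the singular strata of the toric limit. In \cite{KLZ}, the possible limit classes are listed for $\cT_0$. The non-basic ones are moved into local models $T^*\bS^2$ and $T^*\mathrm{SO}(3)$ and counted there using the structure of the monotone Fukaya category. The other triangulations are then reached through \cite{NU2}.

Our strategy is to count all disks for one integrable complex structure on $\cM$. As a complex manifold, $\cM$ parametrizes $N$ points on $\CP^1$. Sending one point to infinity identifies an open part of $\cM$ with an open part of $\CP^n$, as in Kapranov \cite{Kap}. The count has three steps.
\begin{itemize}
\item We choose the complex structure so that $L_\cT$ is nearly a toric fiber in all $N$ of these charts (Section~\ref{sec_polygon}).
\item Positivity of intersections forces each disk of Maslov index two to stay in one chart (Section~\ref{sec_class}).
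\item In that chart, it is a small perturbation of a basic disk of $\CP^n$ (Section~\ref{sec_count}).
\end{itemize}
So there are no non-basic disks to count, and no limit of disks in a singular variety is taken. The potential is found for every $\cT$ without wall-crossing. Section~\ref{sec_wall} is needed only for Theorem~\ref{thmA}~(2). We use no result of \cite{KLZ} and no disk count in the Grassmannian.

Several tools are borrowed. The complex structures come from the degeneration of $\mathrm{SL}(2,\C)$ to the singular matrices, which was related to bending systems by Hilgert--Manon--Martens \cite{HiMM}, following Howard--Manon--Millson \cite{HoMM}. The use of divisors to control disks follows Auroux \cite{Aur}, and the perturbation argument is Bishop's \cite{Bis}. The strip count adapts that of Seidel \cite[Section 11]{Sei} and Pascaleff--Tonkonog \cite{PT}.

\section{Polygon spaces and bending systems}\label{sec_polygon}

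In this section, we construct a family of compatible complex structures on $\cM$ and describe the torus $L_\cT$ in holomorphic coordinates.

\subsection{Bending tori}

Identify $\R^3$ with the traceless Hermitian $2 \times 2$ matrices, the length being the largest eigenvalue. The map $u \mapsto v = 2uu^* - 1$ on unit vectors of $\C^2$ identifies $\CP^1$ with $\bS^2$, and $|u^*u'|^2 = (1 + \langle v, v' \rangle)/2$. Then $\cM$ is the quotient of
$$
\widehat{\cM} \coloneqq \Bigl\{ (u_1, \dots, u_N) \in (\bS^3)^N : \sum v_i = 0 \Bigr\}
$$
by $\mathrm{U}(1)^N \times \mathrm{SU}(2)$. As $N$ is odd, no polygon lies in a line, so the action is free modulo its kernel $\pm 1$. We scale the symplectic form $\omega$ of $\cM$ so that it pulls back to $d\lambda$, where $\lambda = \sum \im (u_i^* du_i)$.

Take a convex reference $N$-gon whose $i$-th \emph{side} joins the vertices $i$ and $i+1$. An \emph{edge} means a side or a diagonal. A set $\cS$ of non-crossing diagonals cuts the polygon into \emph{cells}, which are the nodes of a tree. Choose a root cell. For $e \in \cS$, let $I_e$ be the set of sides that $e$ separates from the root, and put $d_e = \sum_{i \in I_e} v_i$. When a side $i$ is given, $e_1, \dots, e_r$ will denote the diagonals crossed, in order, on the way from the root to $i$.

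For a triangulation $\cT$ we have $L_\cT = \{ |d_e| = 1 \text{ for } e \in \cT \}$. Fix a point $(u_i^0) \in \widehat{\cM}$ over $L_\cT$. Let $\Pi_e$ be the orthogonal projection onto the line $d_e \in \CP^1$ at this point, and set
$$
g_e(q) \coloneqq \Pi_e + q\,(1 - \Pi_e).
$$
For $|q| = 1$ this matrix acts on $\R^3$ as a rotation about $d_e$. Hence bending parametrizes $L_\cT$ by $s \in (\bS^1)^\cT$ through
\begin{equation}\label{eq_bend}
u_i(s) = g_{e_1}(s_{e_1}) \cdots g_{e_r}(s_{e_r})\, u_i^0 .
\end{equation}
Let $\vartheta_e \in H_1(L_\cT)$ be the class of the $s_e$-circle. It does not depend on the root, and it is oriented by the Hamiltonian $-|d_e|$, as in \cite{KLZ}. We record that
\begin{equation}\label{eq_period}
\int_{\vartheta_e} \lambda = 2\pi \sum_{i \in I_e} |(1 - \Pi_e) u_i^0|^2 = \pi \sum_{i \in I_e} \bigl(1 - \langle v_i, d_e \rangle \bigr) = \pi \bigl( |I_e| - 1 \bigr),
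\end{equation}
where the circle is lifted by \eqref{eq_bend}.

\subsection{A family of complex structures}

We use the Kempf--Ness theorem in the following form \cite{KN, GS, King}. Let a compact connected group $K$ act unitarily on a vector space, and let $Z$ be a closed invariant subvariety. Fix a character of $K$ and the corresponding level set of the moment map. Let $Z^\circ \subset Z$ be either the semistable locus or the non-vanishing locus of a semi-invariant of positive weight. Suppose that $Z^\circ$ is smooth, and that $K$ acts freely, modulo a finite kernel, on the level set in $Z^\circ$. Then the symplectic reduction of $Z^\circ$ is the complex manifold $Z^\circ / K_\C$, and the reduced form is K\"ahler.

Let $\cQ$ be the geometric invariant theory quotient of $(\CP^1)^N$ with equal weights. It consists of the configurations in which fewer than $N/2$ points coincide at any place, modulo $\mathrm{PGL}(2,\C)$. For $t \geq 0$ and $d \in \R^3$, define the non-negative Hermitian matrix
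$$
B_t(d) \coloneqq \Bigl( d/2 + \sqrt{|d|^2/4 + t^2} \Bigr)^{1/2}.
$$
It is the only such matrix whose determinant is $t$ and whose square has traceless part $d/2$.

\begin{proposition}\label{prop_kahler}
For any $\cS$ and any $t > 0$, the formula
\begin{equation}\label{eq_xi}
\xi_i = B_t(d_{e_1}) \cdots B_t(d_{e_r})\, u_i
\end{equation}
defines a diffeomorphism $\cM \to \cQ$. The complex structure $J_t$ pulled back from $\cQ$ is compatible with $\omega$.
\end{proposition}

\begin{proof}
Let $Z_t$ be the space of vectors $u_1, \dots, u_N \in \C^2$ and $2 \times 2$ matrices $(A_e)_{e \in \cS}$ with $\det A_e = t$. It carries the K\"ahler form $d\bigl(\lambda + \sum \im \tr A_e^* dA_e \bigr)$. Attach a copy of $\C^2$ to each cell. Regard $u_i$ as a vector at the cell containing the side $i$, and $A_e$ as a map across $e$ towards the root. This defines an action of $K = \mathrm{U}(1)^N \times \prod_{\text{cells}} \mathrm{SU}(2)$. We reduce at the level where $|u_i| = 1$ and, for each cell,
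\begin{equation}\label{eq_moment}
\sum_i (u_i u_i^*)_0 + \sum_{e'} (A_{e'} A_{e'}^*)_0 = (A_e^* A_e)_0 .
\end{equation}
Here $(\cdot)_0$ is the traceless part, $e$ is the edge of the cell facing the root, and $i$, $e'$ run over its other edges. For the root cell the right-hand side is zero.

Apply the polar decomposition successively, moving away from the root. It gives a unique element of the non-root $\mathrm{SU}(2)$ factors that makes every $A_e$ positive Hermitian. The equations \eqref{eq_moment} then say that $A_e = B_t(d_e)$ and $\sum v_i = 0$. This slice is $\widehat{\cM}$, and $\tr A_e^* dA_e$ is real on it. So the reduction is $(\cM, \omega)$.

On the other hand, $\xi_i = A_{e_1} \cdots A_{e_r} u_i$ identifies $(\C^2)^N$ with the quotient of $Z_t$ by the non-root $\mathrm{SL}(2,\C)$ factors. The complex quotient of $Z_t$ is therefore $\cQ$, and the Kempf--Ness theorem applies.
\end{proof}

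From now on $\cM$ is identified with $\cQ$ in this way. We write
$$
\Delta_{ij} = \det(\xi_i, \xi_j), \qquad D_{ij} = \{\Delta_{ij} = 0\}, \qquad \Delta = \prod_{i=1}^N \Delta_{i,i+1}, \qquad D = \sum_{i=1}^N D_{i,i+1}.
$$

\subsection{Kapranov charts}

Let $\cS = \cT$ be a triangulation and fix a side $k$. On the open set $\cQ_k \coloneqq \cQ \setminus \bigcup_{j \neq k} D_{jk}$, move the $k$-th point to $\infty$. The other points become numbers $x_i \in \C$, defined up to a common affine transformation.

For distinct sides $i, j \neq k$, let $\tau(i,j)$ be the triangle at which the paths from $k$ to $i$ and from $k$ to $j$ part. Each of the $n+1$ triangles $\tau$ is $\tau(i,i+1)$ for exactly one $i$, and we set $w_\tau \coloneqq x_i - x_{i+1}$. These differences are homogeneous coordinates for an open embedding
$$
\cQ_k \subset \CP^n,
$$
under which $D$ is cut out by the coordinate hyperplanes. For $e \in \cT$, let $y_e \coloneqq w_\tau / w_\sigma$, where $\tau$ and $\sigma$ are the triangles adjacent to $e$ and $\sigma$ is the one nearer to $k$. The $y_e$ are coordinates on the open torus of $\CP^n$.

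Write $t = \epsilon/(1 - \epsilon^2)$ with $0 < \epsilon < 1$, and put $q_e = \epsilon s_e$ on $L_\cT$. By a \emph{unit} we mean a function of $q \in \C^\cT$, independent of $\epsilon$, which is holomorphic and non-zero near $q = 0$.

\begin{lemma}\label{lem_unit}
The following hold along the parametrization \eqref{eq_bend} of $L_\cT$.
\begin{enumerate}
\item Up to a positive constant, $\Delta_{ij}$ is a unit times $\prod_{e \,:\, i,j \in I_e} q_e$.
\item In every chart $\cQ_k$, the functions $(x_i - x_j)/w_{\tau(i,j)}$ and $y_e/q_e$ are units.
\end{enumerate}
\end{lemma}

\begin{proof}
At the base point, $B_t(d_e)$ is a positive multiple of $g_e(\epsilon)$. At the point $s$, the matrix $B_t(d_{e_l})$ is conjugated by $g_{e_1}(s_{e_1}) \cdots g_{e_{l-1}}(s_{e_{l-1}})$. So \eqref{eq_xi} telescopes, up to a positive constant, to
$$
\xi_i = g_{e_1}(q_{e_1}) \cdots g_{e_r}(q_{e_r})\, u_i^0 .
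$$
The initial factors common to $\xi_i$ and $\xi_j$ contribute the monomial in (1) to $\Delta_{ij}$. Delete them and set $q = 0$, so that the remaining factors become projections. The two resulting vectors are non-zero, since consecutive terms of $d_{e_1}, \dots, d_{e_r}, v_i$ meet at the angle $\pi/3$. They span the lines given by two edges of one equilateral triangle, and these lines are distinct. This proves (1).

Up to a factor independent of $i$ and $j$, we have $x_i - x_j = \Delta_{ij}/(\Delta_{ik}\Delta_{jk})$. If $k \notin I_e$, the exponent of $q_e$ in this ratio is $1$ when $i,j \in I_e$, and $0$ otherwise. If $k \in I_e$, it is $0$ when $i,j \notin I_e$, and $-1$ otherwise. Up to a common factor, $x_i - x_j$ is thus a unit times the product of the $q_e$ over the diagonals between $k$ and $\tau(i,j)$. This gives (2).
\end{proof}

We always take $t$ so small that these finitely many units have no zero or pole on the polydisk $\{|q_e| \leq \epsilon\}$. Then $L_\cT$ misses every $D_{ij}$, and the units have winding number zero along all loops in $L_\cT$.

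\section{Potential functions of polygon spaces}\label{sec_potential}

This section states the two Floer theoretical results of the paper and derives Theorems~\ref{thmA} and~\ref{thmB} from them.

\subsection{Disk potential functions}

A Lagrangian torus $L$ is \emph{monotone} if the area is a positive multiple of the Maslov index $\mu$ on $\pi_2(\cM, L)$. For a class $\beta$ with $\mu(\beta) = 2$, consider the stable holomorphic disks in $\beta$ with one boundary marked point. Let $n_\beta$ be the degree of the evaluation map to $L$. Signs are fixed by the translation invariant spin structure. By monotonicity, $n_\beta$ can be computed with any compatible almost complex structure for which these disks are all smooth and regular \cite{EP, Aur}. The \emph{disk potential function} is $\sum_\beta n_\beta z^{\partial \beta}$.

For $L_\cT$, let $z_e$ be the holonomy around $\vartheta_e$. Set $z_e = 1$ when $e$ is a side.

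\begin{theorem}\label{thm_potential}
The torus $L_\cT$ is monotone, and
\begin{equation}\label{eq_potential}
W_\cT = \sum_{\tau} \left( \frac{z_e}{z_{e'} z_{e''}} + \frac{z_{e'}}{z_{e''} z_e} + \frac{z_{e''}}{z_e z_{e'}} \right),
\end{equation}
where $\tau$ runs over the triangles of $\cT$ and $e, e', e''$ are the edges of $\tau$.
\end{theorem}

The proof occupies Sections~\ref{sec_class} and~\ref{sec_count}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The formula is \eqref{eq_potential} for the triangles $(1,j,j+1)$.

A monotone torus has non-zero Floer cohomology at any critical point of its potential \cite[Section 3.3]{BC}, and is then non-displaceable. As in \cite{Gal}, we find a critical point by minimizing over $\R_{>0}^n$. Suppose that $W_\cT \leq C$ at a positive point. The last two terms in the bracket of \eqref{eq_potential} add up to at least $2/z_e$, so $z_e \geq 2/C$. The first term gives $z_e \leq C z_{e'} z_{e''}$, which bounds every variable from above by induction inwards from the sides. Hence the sublevel sets are compact, and the minimum is attained.
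\end{proof}

\subsection{The mirror cluster variety}

Let $\cT'$ be obtained from $\cT$ by flipping $f$ to $f'$ in a quadrilateral. Let $a,b,c,d$ be the variables of its four edges in cyclic order, where $f$ separates $a,b$ from $c,d$.

\begin{theorem}\label{thm_wall}
There is a Liouville domain $U \subset \cM$ containing $L_\cT$ and $L_{\cT'}$ as exact Lagrangian submanifolds such that
$$
HF_U\bigl( (L_\cT, z), (L_{\cT'}, z') \bigr) \neq 0
$$
if and only if $z_e = z'_e$ for all $e \in \cT \cap \cT'$ and $z_f z'_{f'} = ac + bd$.
\end{theorem}

In the terminology of \cite{PT}, these equations define the \emph{wall-crossing map}. Theorem~\ref{thm_wall} is proved in Section~\ref{sec_wall}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
For vertices $i,j,k,l$ in cyclic order, the Pl\"ucker relation can be written as
$$
\frac{p_{j,k}}{p_{i,j}p_{i,k}} + \frac{p_{k,l}}{p_{i,k}p_{i,l}} = \frac{p_{j,l}}{p_{i,j}p_{i,l}}.
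$$
This is the additivity of Penner's $h$-lengths \cite{Pen}. The sum \eqref{eq_potential} has one such term for each vertex of each triangle. The terms at the vertex $i$ therefore add up to $p_{i-1,i+1}/(p_{i-1,i}\,p_{i,i+1}) = p_{i-1,i+1}$. This proves (1).

The equation in Theorem~\ref{thm_wall} is the Pl\"ucker relation of the quadrilateral, which proves (2).

By \cite[Section 12]{FZ}, the Pl\"ucker ring of $\mathrm{Gr}(2,\C^N)$ is a cluster algebra of type $A_n$. Its frozen variables are the $p_{i,i+1}$, its seeds are the triangulations, and its mutations are the flips. Passing to $\check X$ sets the frozen variables equal to one.

It remains to show that the charts cover $\check X$. This is known \cite{BM, CGSS}, and the proof is short. Represent a point of $\check X$ by a $2 \times N$ matrix, and color the vertex $i$ by the line spanned by the $i$-th column. Adjacent vertices have different colors. Since $N$ is odd, at least three colors occur. We claim that any polygon with these two properties has a triangulation whose diagonals join different colors. If some color occurs only once, take all diagonals from that vertex. Otherwise, pick a vertex whose two neighbors have different colors; one exists because more than two colors occur. Cutting it off preserves both properties, and induction proves the claim.
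\end{proof}

\section{Classification of effective disk classes}\label{sec_class}

The aim of this section is to show that each holomorphic disk of Maslov index two lies in a Kapranov chart. We write $L = L_\cT$ and use $J_t$ with $\cS = \cT$ and $t$ small.

\subsection{Maslov index and area}

\begin{proposition}\label{prop_monotone}
For $\beta \in \pi_2(\cM, L)$, we have $\mu(\beta) = 2\, \beta \cdot D$ and $\omega(\beta) = \pi\, \beta \cdot D$. In particular, $L$ is monotone.
\end{proposition}

\begin{proof}
The form $\bigwedge_{i=1}^N dx_i/(x_i - x_{i+1})$ on $(\CP^1)^N$ is $\mathrm{PGL}(2,\C)$-invariant. It has no zeros, and its poles are simple and lie where $x_i = x_{i+1}$. Contracting it with the three generators of the action gives a volume form $\Omega$ on $\cQ$ with divisor $-D$. In the chart $x_k = \infty$, it is a constant multiple of $\bigwedge_e d\log y_e$. By Lemma~\ref{lem_unit}, the phase of $\Omega|_L$ is nearly constant for small $t$. So the Maslov index is twice the number of poles of $\Omega$ on the disk, as in \cite[Lemma 3.1]{Aur}.

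Next consider $\theta = \lambda - \frac12\, d \arg \Delta$. The function $\Delta$ is $\mathrm{SU}(2)$-invariant and has weight two for each $\mathrm{U}(1)$. Hence $\theta$ descends to a primitive of $\omega$ on $\cM \setminus D$. Lifting a disk to $\widehat{\cM}$ and applying Stokes' theorem, we get
$$
\omega(\beta) = \int_{\partial \beta} \theta + \pi\, \beta \cdot D .
$$
By Lemma~\ref{lem_unit}~(1), $\Delta$ winds $|I_e| - 1$ times along $\vartheta_e$. Together with \eqref{eq_period}, this shows that $\theta|_L$ is exact.
\end{proof}

\subsection{Effective disk classes}

For $\beta \in \pi_2(\cM, L)$, put $m_{ij} = \beta \cdot D_{ij}$. Suppose that a diagonal of $\cT$ separates two sides $i, i'$ from two sides $j, k$. In the chart $\cQ_k$ we have $\tau(i,j) = \tau(i',j)$, so the rational function
$$
\frac{x_i - x_j}{x_{i'} - x_j} = \frac{\Delta_{ij}\Delta_{i'k}}{\Delta_{i'j}\Delta_{ik}}
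$$
is a unit on $L$. The argument principle gives
\begin{equation}\label{eq_four}
m_{ij} - m_{i'j} = m_{ik} - m_{i'k}.
\end{equation}
This is the four-point relation of a tree metric, familiar from the tropical Grassmannian \cite{SS}.

\begin{lemma}\label{lem_tree}
Let $m_{ij} = m_{ji}$ be non-negative integers, indexed by pairs of distinct sides of any triangulated polygon, which satisfy \eqref{eq_four}. Put $m = \sum_i m_{i,i+1}$. If $m = 0$, then all $m_{ij}$ vanish. If $m = 1$, there is a side $k$ with $m_{jk} = 0$ for all $j \neq k$.
\end{lemma}

\begin{proof}
This is clear for a triangle. A larger polygon has at least two ears, that is, triangles containing two sides. As $m \leq 1$, some ear has sides $i, i'$ with $m_{ii'} = 0$. By \eqref{eq_four}, the number $\delta = m_{ij} - m_{i'j}$ is independent of $j \neq i, i'$, and we may assume that $\delta \geq 0$. Cut off the ear and call the new side $i'$. The smaller polygon satisfies the same hypotheses, with $m - \delta$ in place of $m$.

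If $\delta = 0$, then $i$ and $i'$ carry the same numbers, and both claims follow by induction. If $\delta > 0$, then $m = 1$ and $m - \delta = 0$. All numbers of the smaller polygon vanish by induction, so $k = i'$ works.
\end{proof}

A \emph{corner} $(\tau, e)$ is a triangle of $\cT$ together with one of its edges. Denote the other two edges by $e'$ and $e''$. A side lies \emph{behind} an edge of $\tau$ if it equals that edge or is separated from $\tau$ by it. We say that $\beta$ has \emph{type} $(\tau, e)$ if
$$
m_{ij} = \begin{cases} 1 & \text{when one of $i,j$ lies behind $e'$ and the other behind $e''$,} \\ 0 & \text{otherwise.} \end{cases}
$$
A class has at most one type, and a class having a type has Maslov index two.

\begin{proposition}\label{prop_class}
Every stable $J_t$-holomorphic disk of Maslov index two with boundary on $L$ is smooth and has a type.
\end{proposition}

\begin{proof}
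By Proposition~\ref{prop_monotone}, there is exactly one non-constant component. It is either a disk, or a sphere through a point of $L$. It is contained in no $D_{ij}$, so $m_{ij} \geq 0$, with equality only if it misses $D_{ij}$. Also $\sum m_{i,i+1} = 1$. By Lemma~\ref{lem_tree}, the component lies in some $\cQ_k \subset \CP^n$. There it meets one coordinate hyperplane $\{w_\tau = 0\}$ once and misses the others. This is impossible for a sphere.

By Lemma~\ref{lem_unit}~(2), $x_i - x_j$ has as many zeros on the disk as $w_{\tau(i,j)}$. Hence the disk has type $(\tau, e)$, where $e$ is the edge of $\tau$ behind which $k$ lies.
\end{proof}

\section{Computation of open Gromov--Witten invariants}\label{sec_count}

We now count the disks of a fixed type $(\tau, e)$. Choose a side $k$ behind $e$, and regard $L$ as a submanifold of $\CP^n$ through the chart $\cQ_k$.

\begin{lemma}\label{lem_chart}
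The holomorphic disks of type $(\tau,e)$ are exactly the holomorphic disks in $(\CP^n, L)$ that meet $\{w_\tau = 0\}$ with total multiplicity one and miss the other coordinate hyperplanes.
\end{lemma}

\begin{proof}
A disk of this type has $m_{jk} = 0$ for all $j$, so it lies in $\cQ_k$ and has the stated intersections. Conversely, take such a disk in $\CP^n$. Again $x_i - x_j$ has as many zeros as $w_{\tau(i,j)}$. Thus two points can collide only if one lies behind $e'$ and the other behind $e''$. In particular, three points never coincide. Since $N \geq 5$, the disk stays in $\cQ_k$, and it has type $(\tau,e)$.
\end{proof}

\begin{proposition}\label{prop_count}
For small $t$, the disks of type $(\tau, e)$ are regular, and they contribute $z_e/(z_{e'}z_{e''})$ to $W_\cT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_unit}~(2), we can rescale the coordinates of $\CP^n$ so that $L$ is parametrized by $y_f = s_f\, c_f(\epsilon s)$ for $f \in \cT$, with units satisfying $c_f(0) = 1$. For small $\epsilon$ it is therefore a graph
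\begin{equation}\label{eq_graph}
\log |y| = \psi_\epsilon(\arg y), \qquad \psi_\epsilon \colon (\R/2\pi\Z)^n \to \R^n,
\end{equation}
where $\psi$ is smooth in all variables, including $\epsilon$, and $\psi_0 = 0$.

A marked disk as in Lemma~\ref{lem_chart} has a unique parametrization by $|\zeta| \leq 1$ with the zero of $w_\tau$ at $0$ and the marked point at $1$. Then
$$
y_f(\zeta) = \zeta^{\nu_f} \exp h_f(\zeta),
$$
where $h$ is a holomorphic map to $\C^n$. The exponent $\nu_f$ is $1$ for $f = e$, it is $-1$ for $f = e', e''$, and it is $0$ for all other diagonals. So the boundary class is $\sum \nu_f \vartheta_f$, whose holonomy is $z_e/(z_{e'}z_{e''})$. The boundary condition is Bishop's equation
\begin{equation}\label{eq_bishop}
\re h = \psi_\epsilon( \im h + \nu \arg \zeta ) \qquad \text{on } |\zeta| = 1 .
\end{equation}

We claim that, for small $\epsilon$, this equation has exactly one solution for each value of $\im h(0)$. If $h$ and $h'$ are two such solutions, the mean value property for the squares of the components of $h - h'$ gives the first inequality in
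$$
\| \im (h - h') \|_{L^2(\bS^1)} \leq \| \re (h - h') \|_{L^2(\bS^1)} \leq \mathrm{Lip}(\psi_\epsilon)\, \| \im (h - h') \|_{L^2(\bS^1)}.
$$
Hence $h = h'$ once $\mathrm{Lip}(\psi_\epsilon) < 1$. For existence, note that $h \mapsto (\re h|_{\bS^1}, \im h(0))$ is a linear isomorphism from the holomorphic maps of class $C^{2,1/2}$ onto $C^{2,1/2}(\bS^1,\R^n) \times \R^n$. By the implicit function theorem, the constant solutions at $\epsilon = 0$ extend smoothly to small $\epsilon$. The bound on $\epsilon$ is uniform, since $\im h(0)$ matters only modulo $2\pi\Z^n$.

The moduli spaces of these marked disks for the tori \eqref{eq_graph} thus form a smooth family of $n$-tori, including at $\epsilon = 0$. At $\epsilon = 0$ we have the basic disks of the Clifford torus in $\CP^n$ through one hyperplane. They are regular, and their evaluation map has degree $+1$ for the invariant spin structure \cite{CO}. Regularity is an open condition, and the degree is constant in the family.
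\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_potential}]
Monotonicity is Proposition~\ref{prop_monotone}. By Propositions~\ref{prop_class} and~\ref{prop_count}, $W_\cT$ can be computed with $J_t$ for small $t$, and summing over all corners gives \eqref{eq_potential}.
\end{proof}

\begin{remark}
The coefficient of $2/p_{1,3}$ in Theorem~\ref{thmB} comes from two corners of the ear $(1,2,3)$. The two disk classes have the same boundary, but they are basic in different Kapranov charts.
\end{remark}

\section{Wall-crossing between bending tori}\label{sec_wall}

The goal of this section is to prove Theorem~\ref{thm_wall}. Let $\cS = \cT \cap \cT'$, with the quadrilateral as its root. Choose the roots of $\cT$ and $\cT'$ inside the quadrilateral. We find the strips by projecting to a cross-ratio, and we read off their signs and weights from Theorem~\ref{thm_potential}.

\subsection{A common Liouville domain}

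Matrices $A_e$ common to $\xi_i$ and $\xi_{i+1}$ contribute only a power of $t$ to $\Delta_{i,i+1}$. Deleting them turns $\Delta$ into a semi-invariant polynomial $\Delta'$ in $(u_i, A_e)$, which we can also use at $t = 0$.

A matrix $A_e$ of rank one gives a line at each adjacent cell, namely its image and its kernel. A non-zero $u_i$ gives a line too. The open set $Z^\circ = \{\Delta' \neq 0\} \subset Z_0$ consists of the points at which all $u_i$ and $A_e$ are non-zero and, in each cell, adjacent edges carry distinct lines. A matrix of rank one still has a unique polar decomposition with unitary part in $\mathrm{SU}(2)$. So the proof of Proposition~\ref{prop_kahler} identifies
$$
E \coloneqq Z^\circ / K_\C
$$
with the open subset of $\cM$ on which $\Delta'(u_i, B_0(d_e)) \neq 0$, and gives it a compatible complex structure $J_0$. The lines are the directions of the edges of the spatial polygon, so $E$ contains both tori.

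The form $\theta_0 = \lambda - \frac12\, d\arg \Delta'$ is a primitive of $\omega$ on $E$. It equals $-d\Phi \circ J_0$ for
$$
\Phi = \tfrac12 \sum_{e \in \cS} |d_e| - \tfrac12 \log |\Delta'|,
$$
which up to a constant is the reduction of the potential $\frac12 \bigl( \sum |u_i|^2 + \sum \tr A_e^*A_e - \log|\Delta'| \bigr)$ on $Z^\circ$. The function $\Phi$ is exhausting. Let $U$ be a regular sublevel set containing both tori in its interior. It is a Liouville domain, and by the maximum principle it contains every holomorphic strip in $E$ with boundary on the tori.

\begin{lemma}\label{lem_match}
Both tori are exact in $U$. If $HF_U((L_\cT,z),(L_{\cT'},z')) \neq 0$, then $W_\cT(z) = W_{\cT'}(z')$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove exactness for $L_\cT$. By \eqref{eq_period}, we must show that $\Delta'$ winds $|I_e| - 1$ times along $\vartheta_e$. The $|I_e| - 1$ factors with $i, i+1 \in I_e$ wind once, and those with $i, i+1 \notin I_e$ are constant. The remaining two are constant if $e \in \cS$, because $B_0(d_e) g_e(s) = B_0(d_e)$. If $e = f$, they have the form $\det(g_f(s)\eta, \eta')$, where the directions of $\eta$ and $\eta'$ make the angles $\pi/3$ and $2\pi/3$ with $d_f$. This is a constant times $1 - \kappa s$ with $|\kappa| = 1/3$, which does not wind.

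The second claim is the conclusion of \cite[Theorem 1.1]{PT}. That theorem applies to monotone Lagrangian submanifolds of a closed, simply connected, monotone manifold which are exact in a Liouville domain $U$, under the following hypothesis: $U$ lies in the complement of a smooth anticanonical divisor, and the two Liouville forms differ on $U$ by an exact form.

The rational projective manifold $\cQ$ is simply connected. For $t > 0$, the function $\Delta'(u_i, B_t(d_e))$ is an anticanonical section for $J_t$, as seen in the proof of Proposition~\ref{prop_monotone}. The sections obtained by permuting the $N$ points have no common zero, since any configuration in $\cQ$ has a cyclic order with distinct neighbors. By Bertini's theorem, an arbitrarily close section $\Delta''$ has a smooth divisor. The Liouville form of its complement is $\lambda - \frac12\, d\arg\Delta''$. For small $t$, the ratio $\Delta''/\Delta'(u_i, B_0(d_e))$ is close to $1$ on the compact set $U$. This verifies the hypothesis.
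\end{proof}

\subsection{Holomorphic strips}

Rescaling the matrices $A_e$ defines a holomorphic action of $\bT_\C = (\C^*/\pm 1)^\cS$ on $E$. Its compact part $\bT$ is generated by the functions $\tr A_e^*A_e = |d_e|$, so it acts by bending along $\cS$. Let $\ell_1, \dots, \ell_4$ be the lines at the edges $a,b,c,d$ of the quadrilateral, and let $[ij]$ be the determinants of unit vectors spanning them. Consider the invariant holomorphic function
$$
\chi = \frac{[12][34]}{[14][23]} \colon E \to \C^*, \qquad 1 + \chi = \frac{[13][24]}{[14][23]}.
$$
Three distinct lines at a cell can be put in standard position by an element of $\mathrm{SL}(2,\C)$, unique up to sign. After this is done at every cell, only $\chi$ and the scales of the $\pm A_e$ remain. Hence $\chi$ makes each of
$$
E_1 = \{\ell_1 \neq \ell_3\} \quad \text{and} \quad E_2 = \{\ell_2 \neq \ell_4\}
$$
an algebraic principal $\bT_\C$-bundle over $\C^*$. Both coincide with $E$ over $\chi \neq -1$, and their fibers over $-1$ are disjoint.

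Suppose that the quadrilateral has unit edge vectors $V_1, \dots, V_4$. Then $4|[ij]|^2 = 4 - |V_i + V_j|^2$ and $|d_f|^2 + |d_{f'}|^2 + |V_1 + V_3|^2 = 4$. Therefore
$$
|\chi| : 1 : |1 + \chi| = \bigl(4 - |d_f|^2\bigr) : \bigl(4 - |d_{f'}|^2\bigr) : \bigl(|d_f|^2 + |d_{f'}|^2\bigr).
$$
So $|d_{f'}| = 1$ if and only if $\chi$ lies on the ellipse $\gamma' = \{|\chi| + |1+\chi| = 5/3\}$. Likewise $|d_f| = 1$ if and only if $\chi$ lies on $\gamma = \{ \chi : \chi^{-1} \in \gamma' \}$. In polar form these curves are
$$
|\chi| = \left( \frac{15 + 9 \cos \arg \chi}{8} \right)^{\pm 1}.
$$
They cross transversally at two points and bound two bigons in $\C^*$. Exactly one of the bigons contains $-1$.

By the Kempf--Ness theorem, a unit quadrilateral with four distinct directions is determined up to rotation by $\chi$. It follows that $L_\cT \to \gamma$ and $L_{\cT'} \to \gamma'$ are principal $\bT$-bundles. The two tori meet cleanly in the orbits $C_0$ and $C_1$ over $\gamma \cap \gamma'$.

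\begin{lemma}\label{lem_strips}
Up to translation, the non-constant $J_0$-holomorphic strips of finite energy between $L_\cT$ and $L_{\cT'}$ form three free $\bT$-orbits. One lies over the bigon that misses $-1$. The other two lie over the second bigon, one in $E_1$ and one in $E_2$. All strips are regular and run in the same direction, say from $C_0$ to $C_1$.
\end{lemma}

\begin{proof}
A strip on which $\chi$ is constant lies in $\bT_\C$ with boundary on a $\bT$-orbit, so it is constant. For any other strip, lift $\chi$ to the universal cover of $\C^*$. The bigons between the two ends of the lift are covered with degrees alternating between $1$ and $-1$, and all other regions with degree zero. Degrees are non-negative, so $\chi$ maps the strip biholomorphically onto one bigon. Both bigons give strips in the same direction.

A strip is thus a holomorphic section over a bigon. Over $-1$, exactly one of $[13]$ and $[24]$ vanishes, because $1 + \chi$ has a simple zero. So the section lies in $E_1$ or in $E_2$. Trivialize this bundle. The section becomes a holomorphic map to $(\C^*)^{n-1}$, and the boundary condition prescribes the absolute values of its components. Solving the Dirichlet problem for their logarithms gives a solution, unique up to $\bT$.

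The linearized operator is an extension of the operator of an embedded bigon in a surface by the standard $\bar\partial$-operator on $(\C^{n-1}, \R^{n-1})$ with free limits at the two ends. Both are surjective, so the strip is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_wall}]
We use the Morse--Bott description of Floer cohomology for clean intersections \cite{FOOO}. It computes $HF_U$ from the cone of the map that the strips induce between the cohomologies of $C_0$ and $C_1$, twisted by $z'/z$. If $z_e \neq z'_e$ for some $e \in \cS$, both twisted cohomologies vanish, and so does $HF_U$.

Assume that $z_e = z'_e$ for all $e \in \cS$. Each orbit in Lemma~\ref{lem_strips} maps to $C_0$ and to $C_1$ by equivariant diffeomorphisms. So the induced map is multiplication by $\pm \fm_0 \pm \fm_1 \pm \fm_2$ on $H^*(\bT)$. Here $\fm_0$ is the holonomy weight over the bigon missing $-1$, and $\fm_1$, $\fm_2$ are the other two weights. Thus $HF_U \neq 0$ exactly on the zero set $H$ of this sum.

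The sections in $E_1$ and $E_2$ differ by a meromorphic map from the bigon to $\bT_\C$. This map is holomorphic away from $-1$ and does not extend over $-1$. Its boundary loop in $\bT$ is therefore essential, so $\fm_2/\fm_1$ is a non-constant monomial in the variables of $\cS$. The two bigons together traverse each of $\gamma$ and $\gamma'$ once. So $\fm_0/\fm_1$ is $z_f^{\pm 1} (z'_{f'})^{\pm 1}$ times a monomial in the variables of $\cS$. Hence $H$ is an irreducible hypersurface of the form
$$
z'_{f'} = z_f^{\pm 1}\, G, \qquad G = \pm\, \fm\, (1 \pm \fm_2/\fm_1)^{\pm 1},
$$
where $\fm$ is a monomial in the variables of $\cS$.

By Lemma~\ref{lem_match}, the difference $W_\cT - W_{\cT'}$ vanishes on $H$. Formula \eqref{eq_potential} gives
$$
W_\cT - W_{\cT'} = \frac{\bigl( z_f z'_{f'} - ac - bd \bigr)\bigl( (ab + cd)\, z_f - (ad + bc)\, z'_{f'} \bigr)}{abcd\, z_f z'_{f'}}.
$$
If the second factor vanished on $H$, we would have $G = (ab + cd)/(ad + bc)$. Since $N \geq 5$, at least one of $a,b,c,d$ is a variable, so both binomials are irreducible. Their quotient then has both zeros and poles on the torus, or neither. But $G$ has only zeros or only poles, and it does have some. So the first factor vanishes on $H$. That factor is irreducible, and hence $H = \{ z_f z'_{f'} = ac + bd \}$.
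\end{proof}

\end{document}
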